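\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nneg}{\operatorname{neg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\tP}{\widetilde P}
\newcommand{\pf}{\noindent{\bf Proof:} }
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A refinement of the Klopsch--Voll formula\\[2pt] at every root of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We generalize the product formula of Brenti and Carnevale, conjectured by Klopsch and Voll, for the signed generating function of the odd length on quotients of $S_n$. The sign can be replaced by a root of unity of any order $k\ge2$, and the sum remains a product when the relative order of the entries in positions divisible by $k$ is prescribed. We deduce a corresponding generalization of the Stasinski--Voll formula in type $B$.
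\end{abstract}

\section{Introduction}

The odd length of a permutation counts its inversions between positions of opposite parity. Klopsch and Voll \cite{KV} defined it while enumerating non-degenerate flags in finite quadratic spaces, and conjectured a product formula for its signed generating function on each quotient of $S_n$. Brenti and Carnevale \cite{BC1} proved this conjecture. They deduced from it the type $B$ formula conjectured in \cite{SV2}, which was also proved by Landesman \cite{La}. Their theorem was later extended to certain descent classes \cite{BC3} and to other Weyl groups \cite{BC2,Ste,GY}; for sums over a whole Weyl group see also the earlier paper \cite{CK}. In all of these formulas the modulus is $2$ and the twist is the sign character.

Our aim is to remove these two restrictions, and to split the sum into pieces which are still products. Let $\zeta$ be a primitive $k$-th root of unity, let $m=\lfloor n/k\rfloor$, and mark the positions divisible by $k$. Let $L^*(\sigma)$ count the inversions $(i,j)$ of $\sigma$ in which only $j$ is marked, and $E(\sigma)$ those in which both $i$ and $j$ are marked. We prove that, for all $n$, all $k\ge2$ and every quotient,
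\begin{equation}\label{intro}
\sum_{\sigma\in S_n^I}\zeta^{\ell(\sigma)}y^{L^*(\sigma)}z^{E(\sigma)}
=\qb{m}{e_1,\ldots,e_s}_{zy^{k-1}}\prod_{j=1}^sT_j(y).
\end{equation}
Here $e_j$ is the number of marked positions in the $j$-th block of $I$, and $T_j$ is an explicit polynomial with at most $k$ terms. The main theorem of \cite{BC1} follows from the case $k=2$, $z=1$, while $y=z=1$ is the setting of the $q$-Lucas theorem \cite{Ol}.

Our main result, Theorem \ref{main}, is stronger than \eqref{intro}. It allows non-periodic sets of marked positions, has one variable for each of them, and evaluates the sum separately for each relative order of the marked entries. The answer is a monomial times a product that does not depend on this order. To our knowledge this, and the variable $z$ in \eqref{intro}, are new already for $k=2$. For $k>2$ our statistics differ from the numbers of inversions with $j-i$ in a given residue class, considered in \cite{BC3}; we make no claim about those.

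The proofs are elementary and take place in the quantum shuffle algebra of \cite{Ro}. The idea behind \S3 is Heckenberger's reflection of a Nichols algebra at a nilpotent generator \cite{He}, although none of that theory is needed. Shuffles of alternating words, with other weights, were studied in \cite{Te}.

In \S2 we fix notation and recall the known formulas. In \S3 we prove the required facts about shuffles. The main theorem and its consequences are in \S4, and in \S5 we use it to treat all quotients in type $B$, again for all $n$ and $k$.

\section{Preliminaries}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and refer to \cite{BB} for Coxeter groups. For $\sigma\in S_n$ let $\Inv(\sigma)=\{(i,j):i<j,\ \sigma(i)>\sigma(j)\}$, so that $\ell(\sigma)=|\Inv(\sigma)|$. For a signed permutation $\sigma\in B_n$, a pair $i<j$ counts once as a \emph{$D$-inversion} if $\sigma(i)>\sigma(j)$, and once more if $\sigma(i)+\sigma(j)<0$. Let $\ell_D(\sigma)$ be the number of $D$-inversions and $\nneg(\sigma)$ the number of $i\in[n]$ with $\sigma(i)<0$. Then $\ell=\ell_D+\nneg$.

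Given $J\subseteq[0,n-1]$, write $[0,n]\setminus J=\{p_0<\cdots<p_s\}$. The \emph{blocks} of $J$ are the intervals $[p_{j-1}+1,p_j]$ for $j\in[s]$, of sizes $n_j=p_j-p_{j-1}$. The quotient $B_n^J$ consists of the $\sigma\in B_n$ which increase on each block and satisfy $0<\sigma(1)<\cdots<\sigma(p_0)$. For $I\subseteq[n-1]$ we have $p_0=0$, and $S_n^I$ consists of the permutations which increase on each block.

The \emph{odd length} $L(\sigma)$ of $\sigma\in S_n$ is the number of $(i,j)\in\Inv(\sigma)$ with $j-i$ odd. For $\sigma\in B_n$ it is the number of $D$-inversions with $j-i$ odd plus the number of odd $i\in[n]$ with $\sigma(i)<0$. Let $C_{n,+}$ (resp.\ $C_{n,-}$) be the set of $\sigma\in S_n$ such that $i+\sigma(i)$ is even (resp.\ odd) for all $i$. Put $(q)_r=\prod_{i=1}^r(1-q^i)$. In this notation Theorems 4.1 and 5.4 of \cite{BC1} read as follows. We do not use them; both will reappear as special cases.

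\begin{thm}\label{oldA}
Let $I\subseteq[n-1]$, $m=\lfloor n/2\rfloor$, and
\[
F_\pm=\sum_{\sigma\in C_{n,\pm}\cap S_n^I}(-1)^{\ell(\sigma)}x^{L(\sigma)},\qquad
\Pi=\frac{(x^2)_m}{\prod_{j=1}^s(x^2)_{\lfloor n_j/2\rfloor}}.
\]
If $n$ is odd or all $n_j$ are even, then $F_+=\Pi$ and $F_-=0$. Otherwise $F_+=\Pi/(1-x^{2m})$ and $F_-=-x^mF_+$.
\end{thm}

\begin{thm}\label{oldB}
For $J\subseteq[0,n-1]$,
\[
\sum_{\sigma\in B_n^J}(-1)^{\ell(\sigma)}x^{L(\sigma)}
=\frac{\prod_{i=p_0+1}^n(1-x^i)}{\prod_{j=1}^s(x^2)_{\lfloor n_j/2\rfloor}}.
\]
\end{thm}

Let $H_f$ be the complete homogeneous symmetric polynomial of degree $f$. We need the following classical identities for $q$-multinomial coefficients (see \cite[Ch.~1]{St} and \cite{Mac}):
\begin{gather}
\sum_{\sigma\in S_n^I}q^{\ell(\sigma)}=\qb{n}{n_1,\ldots,n_s}_q,\qquad
H_f(1,q,\ldots,q^N)=\qb{N+f}{f}_q,\label{poinA}\\
\sum_{\sigma\in B_n^J}q^{\ell_D(\sigma)}q_0^{\nneg(\sigma)}
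=\qb{n}{p_0,n_1,\ldots,n_s}_q\ \prod_{i=p_0}^{n-1}(1+q_0q^i),\label{poinB}\\
\sum_{t=0}^r\qb{r}{t}_qq^{\binom t2}X^t=\prod_{i=0}^{r-1}(1+Xq^i).\label{qbin}
\end{gather}

From now on $k\ge2$, $h=k-1$, and $\zeta\in\mathbb C$ is a primitive $k$-th root of unity. A $q$-binomial coefficient without subscript is evaluated at $q=\zeta$. For $0\le j\le h$ we have $\qb Nj=\prod_{i=1}^j(1-\zeta^{N+1-i})/(1-\zeta^i)$, which depends only on $N$ modulo $k$. In particular, for $0\le i,j\le h$,
\begin{equation}\label{root}
\qb{i+j}{j}=0\quad\text{if }i+j\ge k,\qquad\qquad \qb hj=\prod_{l=1}^j(-\zeta^{-l})\ne0 .
\end{equation}

\begin{defn}
Let $M=\{i_1<\cdots<i_m\}\subseteq[n]$ be a set of positions, called marked. For $\sigma\in S_n$ let $\pi(\sigma)\in S_m$ be the permutation whose entries are in the same relative order as $\sigma(i_1),\ldots,\sigma(i_m)$. Set
\[
L^*_r(\sigma)=|\{i\notin M:(i,i_r)\in\Inv(\sigma)\}|,\qquad L^*=\sum_{r=1}^mL_r^*,\qquad E(\sigma)=\ell(\pi(\sigma)).
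\]
Let $L_M(\sigma)$ be the number of inversions with exactly one marked position.
\end{defn}

Thus $L_M=L$ if $M$ is the set of even positions. Since $j-\sigma(j)$ is the number of inversions $(i,j)$ minus the number of inversions $(j,i)$, summing over $j\in M$ gives
\begin{equation}\label{disp}
2L^*(\sigma)=L_M(\sigma)+\sum_{j\in M}(j-\sigma(j)).
\end{equation}

\section{Shuffling and saturating}

In this section we show that, at a root of unity, most words cancel from a shuffle product, and we describe what is left.

Take an alphabet consisting of a letter $o$ and of other letters, called \emph{marks}. To each ordered pair of letters attach a weight $q(\lambda,\mu)$, which is a polynomial over $\mathbb C$, with $q(o,o)=\zeta$. For words $U,V$ let $q(U,V)$ be the product of $q(\lambda,\mu)$ over all letters $\lambda$ of $U$ and $\mu$ of $V$. The \emph{shuffle product} $U*V$ is the sum of all interleavings of $U$ and $V$, each weighted by the product of the $q(\lambda,\mu)$ for which the letter $\mu$ of $V$ is placed before the letter $\lambda$ of $U$. It is extended bilinearly, and it is associative. If $W=\lambda_1\cdots\lambda_n$ is cut into words $W_1,\ldots,W_s$ along the blocks of $I$, then
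\begin{equation}\label{shuffle}
W_1*\cdots*W_s=\sum_{\sigma\in S_n^I}\Bigl(\prod_{(i,j)\in\Inv(\sigma)}q(\lambda_i,\lambda_j)\Bigr)W^\sigma,
\end{equation}
where $W^\sigma$ has $\lambda_i$ in place $\sigma(i)$. In particular $o^i*o^j=\qb{i+j}jo^{i+j}$.

Call a word \emph{admissible} if it does not have $k$ consecutive letters $o$, and let $\cA$ be the span of the admissible words. For $k=2$ the next lemma is the cancellation behind the reduction to chessboard elements in \cite[Lemma 8]{SV1}.

\begin{lem}\label{closed}
$\cA*\cA\subseteq\cA$.
\end{lem}
\pf Let $U,V$ be admissible. Group the interleavings that give a word $W'o^kW''$ according to which letters of $W'$ and $W''$ come from $U$. Within a group, the middle factor is an arbitrary interleaving of a fixed factor $o^i$ of $U$ with a fixed factor $o^{k-i}$ of $V$, where $0<i<k$. The total weight of the group is therefore a multiple of $\qb ki=0$. $\Box$

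\medskip
The \emph{excess} $\ex(W)$ of a word is its length minus $k$ times its number of marks. It is additive under shuffles. For a word $u=c_1\cdots c_e$ in the marks put
\[
P(u)=o^hc_1\,o^hc_2\cdots o^hc_e,\qquad \tP(u)=c_1o^h\,c_2o^h\cdots c_eo^h,
\]
and extend $P$ and $\tP$ linearly. An admissible word has excess at most $h$, with equality only for the \emph{saturated} words $P(u)o^h=o^h\tP(u)$. If it does not end in $o$, its excess is at most $0$, with equality only for the words $P(u)$. By Lemma \ref{closed}, a product of admissible words of total excess greater than $h$ is zero.

Let $\star$ denote the shuffle product of words in the marks for the weights $q'(c,c')=q(o^hc,o^hc')$.

\begin{lem}\label{units}
For words $u,w$ in the marks and $0\le j\le h$,
\begin{align*}
P(u)*o^j&=P(u)o^j,& P(u)*P(w)&=P(u\star w),\\
o^j*\tP(u)&=o^j\tP(u),& \tP(u)*\tP(w)&=\tP(u\star w).
\end{align*}
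\end{lem}
\pf The concatenation is the only interleaving of $P(u)$ and $o^j$ that gives an admissible word, so the first identity follows from Lemma \ref{closed}.

A word occurring in $P(u)*P(w)$ is admissible, has excess $0$ and does not end in $o$. Hence it has the form $P(w')$. Its first mark is preceded by exactly $h$ letters, and these must be the $h$ letters that precede this mark in its own factor. Repeating the argument, we see that each piece $o^hc$ stays together. This proves the second identity.

Reversing all words exchanges the two factors of a product and transposes $q$. This gives the other two identities. $\Box$

\medskip
For $0\le f\le h$ let $\cN_f=\sum_{f<j\le h}\cA*o^j$. This is a left ideal of $\cA$, graded by length.

\begin{lem}\label{reduce}
Let $W$ be an admissible word whose sequence of marks is $u$, and let $0\le f\le h$. If $\ex(W)>f$ then $W\in\cN_f$. If $\ex(W)=f$ then $W$ is congruent modulo $\cN_f$ to a multiple of $P(u)*o^f$.
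\end{lem}
\pf Write $W=Ko^j$, where $K$ does not end in $o$. Then $K*o^j-W$ is a combination of admissible words with the same marks and excess as $W$, each ending in fewer than $j$ letters $o$. By induction on $j$, the word $W$ is a combination of products $K'*o^{j'}$ with $0\le j'\le h$, where $K'$ is admissible, does not end in $o$, has sequence of marks $u$, and $\ex(K')+j'=\ex(W)$. Thus $j'\ge\ex(W)$, with equality only if $K'=P(u)$. $\Box$

\medskip
For the rest of this section assume that $q(\lambda,o)=\zeta$ for every letter $\lambda$. Let $\varepsilon_u(X)$ be the sum of the coefficients in $X$ of the words whose sequence of marks is $u$. If $X$ has length $N-j$, then $\varepsilon_u(X*o^j)=\qb Nj\varepsilon_u(X)$ by \eqref{poinA}. If $N\equiv f\pmod k$ and $0\le f\le h$, then $\qb Nf=1$ and $\qb Nj=0$ for $f<j\le h$. Consequently:
\begin{equation}\label{eps}
\begin{array}{l}
\varepsilon_u(X)=0\ \text{ for every $X\in\cN_f$ of length congruent to $f$ modulo $k$},\\[2pt]
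\varepsilon_u(P(Z)*o^f)\ \text{ is the coefficient of $u$ in $Z$}.
\end{array}
\end{equation}

\begin{pro}\label{block}
Let $W=\lambda_1\cdots\lambda_d$ be admissible, with sequence of marks $u$. Suppose that $f$ and $f'=f+\ex(W)$ lie in $[0,h]$, and put $\tau_i=q(o,\lambda_i)$. Then $\cN_f*W\subseteq\cN_{f'}$ and
\[
o^f*W\equiv H_f(1,\tau_1,\tau_1\tau_2,\ldots,\tau_1\cdots\tau_d)\;P(u)*o^{f'}\pmod{\cN_{f'}}.
\]
\end{pro}
\pf For $f<j\le h$ the product $o^j*W$ lies in $\cA$ and has excess greater than $f'$. It is in $\cN_{f'}$ by Lemma \ref{reduce}, which proves the inclusion.

By the same lemma, $o^f*W\equiv T\,P(u)*o^{f'}$ for some scalar $T$. The length of $o^f*W$ is congruent to $f'$ modulo $k$, so $T=\varepsilon_u(o^f*W)$ by \eqref{eps}. An interleaving of $o^f$ and $W$ is a multiset of $f$ elements of $[0,d]$, where the element $i$ stands for a letter $o$ placed after exactly $i$ letters of $W$. This letter contributes $\tau_1\cdots\tau_i$, and the formula for $T$ follows. $\Box$

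\section{Main result}

We now evaluate the twisted sum over each fibre of the map $\sigma\mapsto\pi(\sigma)$.

Fix $I\subseteq[n-1]$ and $M=\{i_1<\cdots<i_m\}\subseteq[n]$. Let $e_j$ be the number of marked positions in the $j$-th block, and put
\[
f_j=p_j-k(e_1+\cdots+e_j)\qquad(0\le j\le s).
\]
Let $S_m^{I_M}$ be the quotient of $S_m$ whose block sizes are the non-zero terms of $e_1,\ldots,e_s$. It contains $\pi(\sigma)$ for all $\sigma\in S_n^I$. Set $\tau_i=\zeta$ for $i\notin M$ and $\tau_{i_r}=\zeta y_r$, where $y_1,\ldots,y_m$ are variables. When $f_{j-1}\ge0$, define
\[
T_j=H_{f_{j-1}}\bigl(1,\ \tau_{p+1},\ \tau_{p+1}\tau_{p+2},\ \ldots,\ \tau_{p+1}\cdots\tau_{p_j}\bigr),\qquad\text{where }p=p_{j-1}.
\]

\begin{thm}\label{main}
Suppose that $km\le n$ and that no block of $I$ contains $k$ consecutive unmarked positions. Let $\pi\in S_m^{I_M}$. If $0\le f_j\le k-1$ for all $j$, then
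\[
\sum_{\substack{\sigma\in S_n^I\\ \pi(\sigma)=\pi}}\zeta^{\ell(\sigma)}\prod_{r=1}^my_r^{L_r^*(\sigma)}
=\prod_{(r,r')\in\Inv(\pi)}y_{r'}^{\,k-1}\ \prod_{j=1}^sT_j .
\]
Otherwise the sum is zero.
\end{thm}
\pf Use marks $c_1,\ldots,c_m$ and the weights
\begin{equation}\label{wA}
q(o,c_r)=\zeta y_r,\qquad q(\lambda,\mu)=\zeta\ \text{ for all other pairs}.
\end{equation}
Let $W$ be the word with $c_r$ in place $i_r$ and $o$ elsewhere. Cut it along the blocks into $W_1,\ldots,W_s$. These words are admissible by hypothesis; let $u_1,\ldots,u_s$ be their sequences of marks. The product $X_j=W_1*\cdots*W_j$ has excess $f_j$. By \eqref{shuffle}, the sum in the theorem is $\varepsilon_u(X_s)$, where $u=(c_1\cdots c_m)^\pi$.

If some $f_j>h$, then $X_j=0$ and so $X_s=0$. We may thus assume that all $f_j\le h$. Then $f_s=n-km$ is the residue of $n$ modulo $k$. If some $f_j<0$, then $W_{j+1}*\cdots*W_s$ has excess $f_s-f_j>f_s$, so it lies in $\cN_{f_s}$. Hence $X_s\in\cN_{f_s}$, and $\varepsilon_u(X_s)=0$ by \eqref{eps}.

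Suppose now that all $f_j$ lie in $[0,h]$. We show by induction on $j$ that
\[
X_j\equiv T_1\cdots T_j\;P(u_1\star\cdots\star u_j)*o^{f_j}\pmod{\cN_{f_j}}.
\]
For $j=0$ both sides are the empty word. Multiply the congruence for $j-1$ on the right by $W_j$. By Proposition \ref{block}, $\cN_{f_{j-1}}*W_j\subseteq\cN_{f_j}$ and $o^{f_{j-1}}*W_j\equiv T_j\,P(u_j)*o^{f_j}$ modulo $\cN_{f_j}$. Since $\cN_{f_j}$ is a left ideal, Lemma \ref{units} gives the congruence for $j$.

By \eqref{eps}, $\varepsilon_u(X_s)$ is therefore $T_1\cdots T_s$ times the coefficient of $u$ in $u_1\star\cdots\star u_s$. Since
\[
q'(c_r,c_{r'})=q(o^hc_r,o^hc_{r'})=\zeta^{k^2}y_{r'}^h=y_{r'}^h,
\]
this coefficient is $\prod_{(r,r')\in\Inv(\pi)}y_{r'}^h$ by \eqref{shuffle}. $\Box$

\medskip
For the periodic marking the hypotheses always hold, and the factors $T_j$ simplify. For $f,f'\in[0,h]$ define
\begin{equation}\label{T}
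T(f,f',e;y)=\begin{cases}
\displaystyle\qb{f'}{f},&\text{if }e=0,\\[10pt]
\displaystyle\sum_{i=0}^f\qb{f'+i}{i}\qb{h-i}{f-i}(\zeta^{-f}y^e)^i,&\text{if }e>0.
\end{cases}
\end{equation}

\begin{cor}\label{periodic}
Let $M$ be the set of multiples of $k$ in $[n]$, and let $I\subseteq[n-1]$ be arbitrary. Then $f_j$ is the residue of $p_j$ modulo $k$, and $T_j$ becomes $T_j(y)=T(f_{j-1},f_j,e_j;y)$ when all $y_r=y$. Moreover
\[
\sum_{\sigma\in S_n^I}\zeta^{\ell(\sigma)}y^{L^*(\sigma)}z^{E(\sigma)}
=\qb{m}{e_1,\ldots,e_s}_{zy^{k-1}}\prod_{j=1}^sT_j(y).
\]
\end{cor}
\pf The first assertion is clear. Write $f,f',e$ for $f_{j-1},f_j,e_j$. If $e=0$ then $T_j=H_f(1,\zeta,\ldots,\zeta^{f'-f})=\qb{f'}f$. If $e>0$, the arguments of $H_f$ form the following groups:
\begin{itemize}
\item $1,\zeta,\ldots,\zeta^{h-f}$;
\item $y^a$ times all the $k$-th roots of unity, for each $0<a<e$;
\item $\zeta^{-f}y^e$ times $1,\zeta,\ldots,\zeta^{f'}$.
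\end{itemize}
A group of the second kind multiplies $\sum_dH_dX^d$ by $(1-y^{ak}X^k)^{-1}$, so it does not affect $H_f$, as $f<k$. Applying \eqref{poinA} to the other two groups gives \eqref{T}. Finally, multiply the identity of Theorem \ref{main} by $z^{\ell(\pi)}$ and sum over $\pi$, using \eqref{poinA}. $\Box$

\medskip
For example, if $k=3$, $n=7$ and the block sizes are $2,2,3$, the sum is $(1+zy^2)(1-y)(1+\zeta)(1+\zeta^2y)$.

When $n\equiv-1\pmod k$ we may replace $L^*$ by the symmetric statistic $L_M$. The weights that record it are
\begin{equation}\label{wS}
q(\lambda,\mu)=\zeta x\ \text{ if exactly one of $\lambda,\mu$ is $o$},\qquad q(\lambda,\mu)=\zeta\ \text{ otherwise}.
\end{equation}
For these, all the weights of $\star$ equal $x^{2h}$.

\begin{cor}\label{symmetric}
In Corollary \ref{periodic} assume that $n\equiv-1\pmod k$. Then, for $\pi\in S_m^{I_M}$,
\[
\sum_{\substack{\sigma\in S_n^I\\ \pi(\sigma)=\pi}}\zeta^{\ell(\sigma)}x^{L_M(\sigma)}=x^{2h\ell(\pi)}\prod_{j=1}^sT_j(x^2),
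\]
and the sum is unchanged if restricted to the $\sigma$ with $\sigma(M)=M$. In terms of the words $W_j$, $u_j$ above and the weights \eqref{wS},
\[
W_1*\cdots*W_s=\prod_{j=1}^sT_j(x^2)\cdot o^h\tP(u_1\star\cdots\star u_s).
\]
\end{cor}
\pf The product $W_1*\cdots*W_s$ has excess $h$. Hence only saturated words occur in it, both for the weights \eqref{wS} and for the weights \eqref{wA} with all $y_r=x^2$. The word $W^\sigma$ is saturated exactly when $\sigma(M)=M$, and then $L_M(\sigma)=2L^*(\sigma)$ by \eqref{disp}. So the two products are equal, and their coefficients are given by Theorem \ref{main}. $\Box$

\medskip
The case $k=2$ strengthens the main theorem of \cite{BC1}.

\begin{cor}\label{two}
Let $M$ be the set of even positions and $I\subseteq[n-1]$. Let $G$ be the set of $j$ such that the $j$-th block begins and ends at even positions. Then
\begin{equation}\label{k2}
\sum_{\sigma\in S_n^I}(-1)^{\ell(\sigma)}y^{L^*(\sigma)}z^{E(\sigma)}
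=\qb{m}{e_1,\ldots,e_s}_{yz}\prod_{j\in G}(1-y^{e_j}).
\end{equation}
The case $z=1$ gives Theorem \ref{oldA}.
\end{cor}
\pf For $k=2$, \eqref{T} gives $T_j(y)=1-y^{e_j}$ if $(f_{j-1},f_j)=(1,0)$, and $T_j(y)=1$ otherwise. This proves \eqref{k2}.

Put $z=1$ and $y=x^2$. We have $e_j=\lfloor n_j/2\rfloor+1$ for $j\in G$ and $e_j=\lfloor n_j/2\rfloor$ otherwise, so the right side of \eqref{k2} is $\Pi$. For odd $n$, Theorem \ref{oldA} now follows from Corollary \ref{symmetric}.

Let $n=2m$. Use the weights \eqref{wA} and identify all the marks with one letter $c$. Lemma \ref{closed} applies to $c$ as well as to $o$, so only alternating words occur in $X=W_1*\cdots*W_s$. By \eqref{disp},
\[
X=F_+\,(oc)^m+x^mF_-\,(co)^m .
\]
Adding the coefficients gives $F_++x^mF_-=\Pi$. If all $n_j$ are even, then $\sigma^{-1}(1)$ is odd for all $\sigma\in S_n^I$, so $F_-=0$. Otherwise some $p_j$ is odd. Then $o*W_1*\cdots*W_j$ has excess $2$, and so $o*X=0$. The coefficients of $o*(oc)^m$ and of $o*(co)^m$ have the telescoping sums $x^{2m}$ and $1$, respectively. Hence $x^{2m}F_++x^mF_-=0$, and the two equations give the stated values of $F_\pm$. $\Box$

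\medskip
Taking $I=\emptyset$ in Corollary \ref{periodic} gives the sum over the whole group. Here $[r]_q=1+q+\cdots+q^{r-1}$ and $[r]_q!=[1]_q\cdots[r]_q$.

\begin{cor}
Let $n=km+b$ with $0\le b\le h$, and mark the multiples of $k$. Then
\[
\sum_{\sigma\in S_n}\zeta^{\ell(\sigma)}y^{L^*(\sigma)}z^{E(\sigma)}
=[b]_\zeta!\,\bigl([h]_\zeta!\,[k]_{\zeta y}\bigr)^m\,[m]_{zy^h}!\,.
\]
\end{cor}

\begin{rmk}\rm
Neither hypothesis of Theorem \ref{main} can be dropped. Let $k=2$. For $n=3$, $M=\{1,3\}$ and $I=\emptyset$, the sums for $\pi=[1,2]$ and $\pi=[2,1]$ are $-y_2$ and $1$. For $n=4$, $M=\{3,4\}$, $I=\{1\}$ and $y_1=y_2=y$, they are $\pm\qb42_{-y}$. In neither case is the second sum $y_2$ times the first.

For even $n$ one cannot replace $L^*$ by $L$ in \eqref{k2} and keep a formula of the same kind. With $n=6$ and two blocks of size $3$,
\[
\sum_{\sigma\in S_6^I}(-1)^{\ell(\sigma)}x^{L(\sigma)}z^{E(\sigma)}=(1-x)(1+x+2x^2z+x^3z^2+x^4z^2).
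\]
The second factor is irreducible, its discriminant in $z$ being $-4x^3(1+x+x^2)$.
\end{rmk}

\begin{rmk}\rm
Let $\rho\in S_n$ reverse some of the blocks and fix the others pointwise. Then $S_n^I\rho$ is the class of permutations which decrease on the former and increase on the latter. The inversions of $\sigma\rho$ inside blocks do not depend on $\sigma\in S_n^I$. The remaining ones correspond to the inversions of $\sigma$, with marked set $\rho(M)$. As $\rho(M)$ satisfies the hypotheses whenever $M$ does, Theorem \ref{main} also gives product formulas on these descent classes. For the signed odd length such classes were treated in \cite{BC3}.
\end{rmk}

\section{Type B quotients}

In this last section we derive the type $B$ analogue of Theorem \ref{main} for a periodic marking. The symmetric statistic can be used here for all $n$.

Write $n=km+b$ with $0\le b\le h$, and mark the $m$ positions
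\[
M=\{i\in[n]:i\equiv n+1\pmod k\}.
\]
For $\sigma\in B_n$ let $L_M(\sigma)$ be the number of $D$-inversions with exactly one marked position. Let $\nu(\sigma)$ be the number of unmarked positions with a negative entry. Let $\pi(\sigma)\in B_m$ record the signs of the marked entries and the relative order of their absolute values. Put $v=-\zeta^{-b}$ if $b<h$, and let $v$ be a variable if $b=h$.

We let the shuffle algebra act on words by signed shuffles; modules of a similar kind occur in \cite{EK}. Use the marks $c_r$ and $\bar c_r$, with $\bar{\bar c}_r=c_r$ and $\bar o=o$, and the weights \eqref{wS}. For $W=\lambda_1\cdots\lambda_N$ and $\sigma\in B_N$, let $W^\sigma$ have $\lambda_i$ in place $|\sigma(i)|$, barred if $\sigma(i)<0$. Let $\wt_W(\sigma)$ be the product of $q(\lambda_i,\lambda_j)$ over the $D$-inversions of $\sigma$, times a factor $v$ for each $i$ with $\lambda_i=o$ and $\sigma(i)<0$. For words $S,U$ with $SU=W$ and $S$ of length $p$, define
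\[
S\circ U=\sum_\sigma\wt_W(\sigma)W^\sigma,
\]
where $\sigma$ satisfies $0<\sigma(1)<\cdots<\sigma(p)$ and $\sigma(p+1)<\cdots<\sigma(N)$.

The $D$-inversions and negative entries of $\sigma$ correspond to the positive roots that $\sigma$ makes negative. If $\ell(\sigma\rho)=\ell(\sigma)+\ell(\rho)$, this set of roots for $\sigma\rho$ is the disjoint union of the set for $\rho$ and the image under $\rho^{-1}$ of the set for $\sigma$. Hence $\wt_W(\sigma\rho)=\wt_W(\rho)\wt_{W^\rho}(\sigma)$. Parabolic factorization \cite[Proposition 2.4.4]{BB} now gives $(S\circ U)\circ V=S\circ(U*V)$. It also gives
\begin{equation}\label{shuffleB}
S\circ(W_1*\cdots*W_s)=\sum_{\sigma\in B_n^J}\wt_W(\sigma)W^\sigma
\end{equation}
when $W=SW_1\cdots W_s$ is cut at $p_0,\ldots,p_{s-1}$.

In a term of $S\circ U$ the negative entries occupy a prefix $U'$ of $U$. Sorting the terms by this prefix, we get
\begin{equation}\label{fold}
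S\circ U=\sum_{U=U'U''}\gamma(S,U')\;\overline{U'}*S*U''.
\end{equation}
Here $\overline{U'}$ is $U'$ reversed and barred. The scalar $\gamma(S,U')$ is the product of $q(S,U')$, of $q(\lambda,\mu)$ for each pair of letters of $U'$, and of $v$ for each $o$ in $U'$.

Let $\cM$ be the span of the admissible words that begin with at most $b$ letters $o$. Such a word has excess at most $b$, with equality only for the words $R(u)=o^b\tP(u)$.

\begin{lem}\label{closedB}
$\cM\circ\cA\subseteq\cM$.
\end{lem}
\pf Let $S\in\cM$ and $U\in\cA$ be words. By \eqref{fold} and Lemma \ref{closed} we have $S\circ U\in\cA$, which suffices if $b=h$.

Let $b<h$, and consider the terms of \eqref{fold} that give a word $o^{b+1}V$. Among its first $b+1$ letters, some $i\le b$ come from $S=o^iS_1$. The other $r=b+1-i\ge1$ come from a factorization $U=U_1o^rU_2$ with $U'=U_1o^t$ and $0\le t\le r$. Fix $i$, $U_1$ and the interleaving of $\overline{U_1}$, $S_1$, $U_2$ that gives $V$. Let $t$ and the interleaving of the first $b+1$ letters vary.

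Each of the $r$ letters contributes $q(S_1,o)q(U_1,o)$, through $\gamma$ if it is in $U'$ and through the shuffle otherwise. The remaining dependence on $t$ is $(v\zeta^i)^t\zeta^{\binom t2}$, from $\gamma$, and $\qb{b+1}i\qb rt$, from the first $b+1$ letters. By \eqref{qbin} the total is a multiple of $\prod_{l=0}^{r-1}(1+v\zeta^{i+l})$. The last factor is $1+v\zeta^b=0$. $\Box$

\medskip
Put $Q=x^{2h}$ and $Q_0=(-v)^hx^{2b}$. The next result says that on the words $R(u)$ the action is again by signed shuffles, with weight $Q$ for each $D$-inversion and $Q_0$ for each negative entry.

\begin{pro}\label{unitsB}
For words $u,w$ in the unbarred marks, with $u$ of length $e$,
\[
R(u)\circ\tP(w)=\sum_{w=w'w''}Q^{ei+\binom i2}Q_0^{\,i}\;R(\overline{w'}\star u\star w''),
\]
where $i$ is the length of $w'$.
\end{pro}
\pf By Lemma \ref{closedB} only words $R(\cdot)$ occur on the left. So it is enough to collect the terms of \eqref{fold} that begin with $o^b$ followed by a mark. By Lemma \ref{units}, the term with $U'$ empty is $R(u\star w)$.

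Now fix $w'$ of length $i\ge1$. For $0\le t\le h$ let $U'$ be $\tP(w')$ without its last $h-t$ letters, so that $U''=o^{h-t}\tP(w'')$. Write $\gamma_t=\gamma(R(u),U')$. Using $q(co^h,o)=x$, $q(co^h,c'o^h)=Q$ and $\zeta^{\binom k2}=(-1)^h$, we find
\[
\gamma_h=Q^{ei+\binom i2}\bigl((-v)^hx^{b+h}\bigr)^i,\qquad
\gamma_{t+1}=v\zeta^{b+t+1}x^{e+i}\gamma_t .
\]
If $b<h$ then $v\zeta^b=-1$, and $\prod_{l=b+1}^h(-\zeta^l)=\qb hb$ by \eqref{root}. Hence
\begin{equation}\label{gam}
\gamma_h=\qb hbx^{(e+i)(h-b)}\gamma_b ,
\end{equation}
which is trivially true also for $b=h$.

In an admissible word of $R(u)*o^{h-t}$ all the new letters lie before the first mark, if there is one. By Lemmas \ref{closed} and \ref{units}, the product $R(u)*U''$ therefore vanishes for $t<b$, while for $t\ge b$
\[
R(u)*U''=x^{e(h-t)}\qb{b+h-t}{b}\,o^{b+h-t}\tP(u\star w'').
\]
Let $V$ be a word of $u\star w''$, and write $\overline{w'}=\bar cw_1$, so that $\overline{U'}=o^t\bar cP(w_1)$. Consider the interleavings of $\overline{U'}$ and $o^{b+h-t}\tP(V)$ that begin with $o^b$ and a mark. There are two cases.

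i) The mark is $\bar c$. Then $t=b$, and the first $b+1$ letters come from $\overline{U'}$. The remaining letters give $P(w_1)*(P(V)o^h)=P(w_1\star V)o^h$. By \eqref{gam} the contribution of $V$ is $\gamma_hx^{(b-h)i}R(\bar c\,(w_1\star V))$.

ii) The mark is the first letter of $V=c'V_1$. Then $t=h$, and the first $b+1$ letters come from the second word. They pass $\overline{U'}=P(\overline{w'})$ with weight $x^{(b+h)i}=x^{(b-h)i}Q^i$. The remaining letters give $P(\overline{w'}\star V_1)o^h$. So the contribution of $V$ is $\gamma_hx^{(b-h)i}Q^iR(c'(\overline{w'}\star V_1))$.

We have $\overline{w'}\star V=\bar c\,(w_1\star V)+Q^ic'(\overline{w'}\star V_1)$, the second term being absent if $V$ is empty. The two cases thus add up to $\gamma_hx^{(b-h)i}R(\overline{w'}\star V)$. Finally, $\gamma_hx^{(b-h)i}=Q^{ei+\binom i2}Q_0^i$. $\Box$

\medskip
Let $J\subseteq[0,n-1]$. Put $e_0=|M\cap[p_0]|$, and let $e_j$ be the number of marked positions in the $j$-th block. Let $B_m^{J_M}$ be the quotient of $B_m$ with $e_0$ in the role of $p_0$ and with the non-zero $e_j$, $j\ge1$, as block sizes. Let $g_j\in[0,h]$ be the residue of $n-p_j$ modulo $k$, and write $g=g_0$. Define $T_j=T(h-g_{j-1},h-g_j,e_j;x^2)$ for $j\in[s]$, and
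\[
T_0=\begin{cases}
\displaystyle\prod_{i=0}^{g-1}(1+v\zeta^{2b-i}x^{2e_0}),&\text{if }e_0>0,\\[12pt]
\displaystyle\qb bg\qb hg^{-1}\prod_{i=0}^{g-1}(1+v\zeta^{p_0+i}),&\text{if }e_0=0.
\end{cases}
\]

\begin{thm}\label{mainB}
For all $n$, all $J\subseteq[0,n-1]$ and all $\pi\in B_m^{J_M}$,
\[
\sum_{\substack{\sigma\in B_n^J\\ \pi(\sigma)=\pi}}\zeta^{\ell_D(\sigma)}x^{L_M(\sigma)}v^{\nu(\sigma)}
=Q^{\ell_D(\pi)}Q_0^{\nneg(\pi)}\prod_{j=0}^sT_j .
\]
Consequently, for variables $z$ and $z_0$,
\begin{multline*}
\sum_{\sigma\in B_n^J}\zeta^{\ell_D(\sigma)}x^{L_M(\sigma)}v^{\nu(\sigma)}z^{\ell_D(\pi(\sigma))}z_0^{\nneg(\pi(\sigma))}\\
=\qb{m}{e_0,\ldots,e_s}_{zQ}\ \prod_{i=e_0}^{m-1}\bigl(1+z_0Q_0(zQ)^i\bigr)\prod_{j=0}^sT_j .
\end{multline*}
\end{thm}
\pf Cut $R(c_1\cdots c_m)$ into $S,W_1,\ldots,W_s$ as in \eqref{shuffleB}, and let $u_0,\ldots,u_s$ be the sequences of marks of these words. Then $S\in\cM$ has excess $b-g$, and $Y=W_1*\cdots*W_s$ has excess $g$. We must compute $S\circ Y$.

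By the mirror image of Lemma \ref{reduce},
\[
Y=o^g*\tP(Z)+\sum_{g<j\le h}o^j*Y_j
\]
for some $Y_j\in\cA$ and some combination $Z$ of words in the marks. Multiplying on the left by $o^{h-g}$ and using \eqref{root}, we get $o^{h-g}*Y=\qb hg\,o^h\tP(Z)$.

The word $o^{h-g}W_1\cdots W_s$ is saturated, and it is cut at positions with residues $h-g_0,\ldots,h-g_s$. Corollary \ref{symmetric} therefore evaluates $o^{h-g}*Y$, the factor of the block $o^{h-g}$ being $1$. It follows that
\[
Z=\qb hg^{-1}T_1\cdots T_s\;u_1\star\cdots\star u_s .
\]
For $g<j\le h$ the element $S\circ o^j$ of $\cM$ has excess greater than $b$, so it is zero. Hence $S\circ Y=(S\circ o^g)\circ\tP(Z)$.

Next, $S\circ o^g\in\cM$ has excess $b$, so it is a multiple of $R(u_0)$. By \eqref{fold},
\[
S\circ o^g=\sum_{t=0}^g\bigl(v\,q(S,o)\bigr)^t\zeta^{\binom t2}\;o^t*S*o^{g-t}.
\]
If $e_0=0$, then $S=o^{p_0}$ and $p_0+g=b$. In this case $q(S,o)=\zeta^{p_0}$ and $o^t*S*o^{g-t}=\qb bg\qb gto^b$.

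If $e_0>0$, write $S=S_1o^{h-g}$. Then $q(S,o)=\zeta^{b-g}x^{e_0}$ and $q(o,S_1)=\zeta^{b+1}x^{e_0}$. To obtain $R(u_0)$, all $g$ new letters must be placed after $S_1$. So the coefficient of $R(u_0)$ in $o^t*S*o^{g-t}$ is $q(o,S_1)^t\qb hg\qb gt$.

In both cases \eqref{qbin} gives $S\circ o^g=\qb hgT_0\,R(u_0)$. Therefore
\[
S\circ Y=T_0\cdots T_s\;R(u_0)\circ\tP(u_1\star\cdots\star u_s).
\]
By Proposition \ref{unitsB} and parabolic factorization in $B_m$,
\[
R(u_0)\circ\tP(u_1\star\cdots\star u_s)=\sum_{\pi\in B_m^{J_M}}Q^{\ell_D(\pi)}Q_0^{\nneg(\pi)}R\bigl((c_1\cdots c_m)^\pi\bigr).
\]
Comparison with \eqref{shuffleB} proves the first formula. The second follows from it and \eqref{poinB}. $\Box$

\medskip
To recover Theorem \ref{oldB}, take $k=2$ and $z=1$. Put $(v,z_0)=(-1,-x)$ if $n$ is even, and $(v,z_0)=(-x,-1)$ if $n$ is odd. The summand in the second formula is then $(-1)^{\ell(\sigma)}x^{L(\sigma)}$. As in Corollary \ref{two},
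\[
\qb{m}{e_0,\ldots,e_s}_{x^2}T_1\cdots T_s=\frac{(x^2)_m/(x^2)_{e_0}}{\prod_{j=1}^s(x^2)_{\lfloor n_j/2\rfloor}}.
\]
Also $z_0Q_0=-x^{2b+1}$, while $T_0=1-x^{p_0+1}$ if $n-p_0$ is odd and $T_0=1$ otherwise. Hence
\[
T_0\,\frac{(x^2)_m}{(x^2)_{e_0}}\prod_{i=e_0}^{m-1}(1-x^{2i+2b+1})=\prod_{i=p_0+1}^n(1-x^i),
\]
which is the numerator in Theorem \ref{oldB}.

\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem{BC1} F. Brenti, A. Carnevale, Proof of a conjecture of Klopsch-Voll on Weyl groups of type $A$, \emph{Trans. Amer. Math. Soc.} 369 (2017); arXiv:1707.01002.
\bibitem{BC2} F. Brenti, A. Carnevale, Odd length in Weyl groups, \emph{Algebr. Comb.} 2 (2019), 1125--1147.
\bibitem{BC3} F. Brenti, A. Carnevale, Odd length: odd diagrams and descent classes, \emph{Discrete Math.} 344 (2021); arXiv:1707.00987.
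\bibitem{CK} L. Casian, Y. Kodama, Toda lattice, cohomology of compact Lie groups and finite Chevalley groups, \emph{Invent. Math.} 165 (2006), 163--208.
\bibitem{EK} N. Enomoto, M. Kashiwara, Symmetric crystals for $\mathfrak{gl}_\infty$, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 837--891.
\bibitem{GY} H. Gu, H. Yu, Sign-twisted generating functions of the odd length for Weyl groups of type $D$, preprint.
\bibitem{He} I. Heckenberger, The Weyl groupoid of a Nichols algebra of diagonal type, \emph{Invent. Math.} 164 (2006), 175--188.
\bibitem{KV} B. Klopsch, C. Voll, Igusa-type functions associated to finite formed spaces and their functional equations, \emph{Trans. Amer. Math. Soc.} 361 (2009), 4405--4436.
\bibitem{La} A. Landesman, Proof of Stasinski and Voll's hyperoctahedral group conjecture, \emph{Australas. J. Combin.} 71 (2018).
\bibitem{Mac} I. G. Macdonald, The Poincar\'e series of a Coxeter group, \emph{Math. Ann.} 199 (1972), 161--174.
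\bibitem{Ol} G. Olive, Generalized powers, \emph{Amer. Math. Monthly} 72 (1965), 619--627.
\bibitem{Ro} M. Rosso, Quantum groups and quantum shuffles, \emph{Invent. Math.} 133 (1998), 399--416.
\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge University Press, 2012.
\bibitem{SV1} A. Stasinski, C. Voll, A new statistic on the hyperoctahedral groups, \emph{Electron. J. Combin.} 20 (2013), no.~3, Paper 50.
\bibitem{SV2} A. Stasinski, C. Voll, Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$, \emph{Amer. J. Math.} 136 (2014), 501--550.
\bibitem{Ste} J. R. Stembridge, Sign-twisted Poincar\'e series and odd inversions in Weyl groups, \emph{Algebr. Comb.} 2 (2019), 621--644.
\bibitem{Te} P. Terwilliger, The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$, \emph{J. Math. Phys.} 60 (2019), 071704.
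\end{thebibliography}

\end{document}
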